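# The edges of the graph-Laplacian spectrum of a causal set

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations at a fixed size indicate that the extreme eigenvalues of the graph Laplacian distinguish classes of causal sets. We derive their limits at large density for two-dimensional sprinklings with arbitrary positive conformal factor. The largest eigenvalue tends to 1 for topologically trivial spacetimes. Disjoint cuts, which create pants or handles, shift it to one of two explicit universal constants, depending on whether a spacelike cut is present. This one number therefore separates topologically trivial spacetimes, with probability tending to one, from pants, handles, layered orders, lattices, quasicrystals, Kleitman–Rothschild insertions and wormhole defects. In a causal diamond, the low-lying eigenvalues decay as the inverse logarithm of the density. After rescaling, they converge to the spectrum of an operator defined along null geodesics, which is sensitive to curvature and exactly solvable in flat spacetime.

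## I. Introduction

Most causal sets do not approximate a spacetime. To control a sum over causal sets, one needs intrinsic quantities that recognize those which do.

Eichhorn, Mack, Le and Wagner [1] tested graph observables on nine classes of causal sets with 2048 elements. The graph-Laplacian eigenvalues were the most effective, and the second and the last eigenvalue retained much of this power. Their evidence is numerical, and they leave open how distinguishability depends on size. A later account still lists the graph properties of random causal sets as not understood analytically [2].

Here we prove limit theorems for both ends of the spectrum. They establish asymptotic distinguishability for seven of the eight comparisons in [1], using a single eigenvalue. Averaging the link matrix over sprinklings is not enough for this purpose, because a few elements can determine an extreme eigenvalue. Indeed, the effect of a cut comes from only logarithmically many elements.

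Three earlier works are close to ours. Eichhorn and Mizera [3] simulated diffusion on the Hasse diagram and found it unusually fast. Hinrichsen and Kastrati [4] argued that the averaged exponential of the link matrix gives the massless propagator in flat spacetime, which suggests a logarithmic relation between links and the d'Alembertian. Benincasa, Dowker and Schmitzer [5] found a logarithmic term in the mean action of the trousers, caused by intervals with a missing corner. Intervals of the same shape produce our universal constants. None of these works determines the limiting eigenvalues.

In Sec. II we specify the classes, and in Sec. III the observable and its continuum counterparts. Sec. IV contains the results and Sec. V their limitations. Apps. A and B provide estimates on degrees and on the link matrix. Apps. C and D prove the two limit theorems.

## II. Classes of causal sets

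A link is a relation $y\prec x$ with no element in between. The Hasse diagram is the undirected graph of links. All classes below are taken from [1].

### A. Manifoldlike causal sets

We use null coordinates with metric $-2\rho\,du\,dv$ and volume $d\nu=\rho\,du\,dv$. The region $M_0$ is either the *diamond* $(0,1)^2$, or an open *box* in the coordinates $u\pm v$, placed inside the unit square. The function $\rho$ is Lipschitz and positive on the closure of $M_0$.

From the box we may remove finitely many disjoint closed straight *cuts*. A *handle* is a timelike or spacelike cut in the interior. A *pants* cut is timelike and joins an interior point to the future side, away from the corners. Endpoints of cuts inside $M_0$ are called *tips*. We make the generic assumption that no two tips lie on a common null line.

Call the resulting spacetime $M$. It is *topologically trivial* if there are no cuts. The sprinkling $\mathcal C$ is a Poisson process of intensity $n\nu$, ordered by timelike curves in $M$. We keep $M$ fixed and let $n\to\infty$.

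### B. Non-manifoldlike causal sets

A *layered order* has links only between consecutive layers. Kleitman–Rothschild (KR) orders have three layers. A typical one with $q$ elements has a number of links of order $q^2$.

A *lattice causet* consists of the points of a planar lattice in a convex region of Minkowski spacetime. A *quasicrystal causet* [1,2] is obtained by projecting $\mathbb Z^4$ linearly to a physical and an internal plane. One keeps the physical images that lie in a convex region and whose internal images lie in a convex window. We assume that each of these orders has at least one link.

### C. Manifoldlike causal sets with defects

Start from a naturally labeled, topologically trivial sprinkling. For a *KR insertion*, insert a typical KR order as a block of $q$ consecutive labels, and add label-increasing relations between the block and the rest. For *wormholes*, switch a uniformly chosen fraction $\delta$ of the entries above the diagonal of the relation matrix. In both cases, take the transitive closure.

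## III. The graph Laplacian and its continuum counterparts

### Mathematical definition

Let $A$ be the adjacency matrix of the Hasse diagram, $d(x)$ the number of links at $x$, and $D=\operatorname{diag}d$. The graph Laplacian $1-D^{-1/2}AD^{-1/2}$ has eigenvalues $0=\lambda_1\le\lambda_2\le\dots\le\lambda_{\max}\le2$. They are the min–max values of
$$
\frac{E(f)}{\sum_x d(x)f(x)^2},\qquad E(f)=\sum_{\text{links }y\prec x}(f(x)-f(y))^2. \tag{1}
$$
Isolated elements are ignored.

For the upper edge, let $\alpha_{\rm time}$ and $\alpha_{\rm space}$ be the norms of the integral operators with kernels
$$
\begin{aligned}
\Gamma_{\rm time}(s,t)&=\frac{\mathbf 1\{s<t\}}{\sqrt{(5/2-s)(2-t)}} &&\text{on }L^2(0,\tfrac12),\\
\Gamma_{\rm space}(s,t)&=\frac{\mathbf 1\{s+t>1\}}{\sqrt{\max(2,1+2s)\max(2,1+2t)}} &&\text{on }L^2(0,1).
\end{aligned} \tag{2}
$$
They satisfy
$$
0.159<\frac5{2\sqrt{247}}\le\alpha_{\rm time}\le\frac1{\pi\sqrt3}<0.184,\qquad
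0.246<\frac{20}{81}\le\alpha_{\rm space}\le\frac1\pi<0.319. \tag{3}
$$
For the upper bounds, minimize the denominators and use that the Volterra operator on an interval of length $a$ has norm $2a/\pi$. For the lower bounds, test the first kernel on $(1-2s)\sqrt{5/2-s}$ and $t\sqrt{2-t}$, and the second on $s\sqrt{\max(2,1+2s)}$.

For the lower edge, define on the diamond
$$
(\mathcal Lf)(x)=\sum_\gamma\int\frac{f(x)-f(\gamma(w))}{|w|}\,dw. \tag{4}
$$
The sum is over the two maximal null geodesics through $x$, affinely parametrized with $\gamma(0)=x$. Along $v=\text{const}$ we have $dw\propto\rho\,du$. The quadratic form of $\mathcal L$ in $L^2(\nu)$ is thus
$$
\mathcal E(f)=\int dv\iint_{u<u'}\frac{\rho(u,v)\rho(u',v)}{\int_u^{u'}\rho(w,v)\,dw}\,\bigl(f(u,v)-f(u',v)\bigr)^2du\,du'+(u\leftrightarrow v). \tag{5}
$$
On the domain $\{f\in L^2:\mathcal E(f)<\infty\}$ it has discrete spectrum $0=\mu_1<\mu_2\le\dots$, see App. D.

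### Physical interpretation

A typical element has about $2\ln n$ links, spread evenly in rapidity. Only a bounded number of them are expected to reach a macroscopic coordinate distance, and these follow the null geodesics. Eq. (4) describes their effect on a slowly varying function. On a rapidly oscillating wave $e^{i(pu+qv)}$ its leading term is $2\ln|pq|$, so $\mathcal L$ can be viewed as twice the logarithm of $|\Box|$.

A tip has about $\ln n$ nearest elements in its past and as many in its future. The cut removes most of the interval between a positive fraction of these pairs, and turns them into links. Eq. (2) describes the resulting dense bipartite graph. The variables $s,t$ are rescaled rapidities, and the factors under the square roots are degrees in units of $\ln n$.

## IV. Results

### A. Largest eigenvalue of manifoldlike causal sets

**Theorem 1.** *For every spacetime of Sec. II A, in probability,*
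$$
\lambda_{\max}\longrightarrow
\begin{cases}
1&\text{if there are no cuts},\\
1+\alpha_{\rm time}&\text{if there are cuts and all are timelike},\\
1+\alpha_{\rm space}&\text{if some cut is spacelike}.
\end{cases}
$$

The proof is in App. C. The limit does not depend on the conformal factor, nor on the lengths and positions of the cuts. One cut has the same limiting effect as many of its type.

### B. Largest eigenvalue of the other classes

**Proposition 2.**

1. *Layered orders have $\lambda_{\max}=2$.*
2. *Lattice causets have $\lambda_{\max}\ge4/3$, and quasicrystal causets have $\lambda_{\max}\ge16/15$.*
3. *KR insertions with $q/\sqrt n\to\infty$ have $\lambda_{\max}\to2$ in probability.*
4. *Wormhole causets with fixed $\delta\in(0,1)$ satisfy $\mathbb P(\lambda_{\max}<1+t)\le C_\delta t+o(1)$ for every $t>0$.*

*Proof.* (1) The Hasse diagram is bipartite, as noted in [1].

(2) Label the elements by vectors in $\mathbb Z^k$, with $k=2$ or $4$. If two related elements agree modulo 2, convexity puts their midpoint in the causal set, so they are not linked. Hence each link is separated by $2^{k-1}$ of the $2^k-1$ nontrivial characters of $(\mathbb Z/2)^k$. The average of (1) over these characters is $2^k/(2^k-1)$. This is an instance of Hoffman's coloring bound [6].

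(3) The block has consecutive labels, so its $e_{\rm in}\ge cq^2$ links survive. They form a bipartite graph. The outside elements linked to a given block element form two antichains of the sprinkling. The expected number of $k$-element antichains is at most $(Cn)^k/(k!)^2$, so with probability tending to one all antichains have size $O(\sqrt n)$. Thus $e_{\rm out}=O(q\sqrt n)$ links leave the block. Let $f=\pm1$ on the two sides of the bipartition and $f=0$ elsewhere. Then (1) equals $(4e_{\rm in}+e_{\rm out})/(2e_{\rm in}+e_{\rm out})\to2$.

(4) Condition on the sprinkling, of size $m$, and put $\eta=\min(\delta,1-\delta)/2$. Given any $2m$ other entries, an entry equals 1 after switching with probability at least $\eta$, once $m$ is large. So $(i,i+k)$ is a link with probability at most $(1-\eta^2)^{k-1}$. The number $e$ of links therefore has mean at most $m/\eta^2$.

With probability tending to one, at least $\eta m/2$ pairs $(i,i+1)$ are related, and these are links. One of them has $d(i)+d(i+1)\le8e/(\eta m)$. Taking $f=\pm1$ on its ends gives $\lambda_{\max}\ge1+2/(d(i)+d(i+1))$. Markov's inequality for $e$ finishes the proof. ∎

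### C. Distinguishability

We use the criterion of [1], with ensembles replaced by their distributions. Let $D_0$ be the median difference in $\lambda_{\max}$, in absolute value, between two independent topologically trivial sprinklings. Let $\mathcal P$ be the probability that a member of another class lies within $D_0$ of an independent topologically trivial sprinkling.

**Corollary 3.** *We have $\mathcal P\to0$ for pants and for handles with at least one cut, and for all five classes in Proposition 2. This remains true if the geometries are drawn from fixed distributions on those of Sec. II A.*

*Proof.* Theorem 1 gives $D_0\to0$. For every $t>0$, it also gives $\mathcal P\le\mathbb P(\lambda_{\max}<1+t)+o(1)$, where the probability refers to the other class. Apply Theorem 1 or Proposition 2 and let $t\to0$. Dominated convergence handles random geometries. ∎

### D. Low-lying eigenvalues

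**Theorem 4.** *In the diamond, for every $\rho$ as in Sec. II A and every fixed $k$,*
$$
2(\ln n)\,\lambda_k\longrightarrow\mu_k\qquad\text{in probability}.
$$
*In the flat diamond, the limits of $(\ln n)\lambda_k$ are the numbers $H_i+H_j$ with $i,j\ge0$, where $H_i=\sum_{a=1}^i1/a$. In increasing order they are*
$$
0,\ 1,\ 1,\ \tfrac32,\ \tfrac32,\ \tfrac{11}6,\ \tfrac{11}6,\ 2,\ \dots
$$

The proof is in App. D. We draw two consequences.

First, the decrease of the low eigenvalues with size, observed in [1], is logarithmic in the diamond. It does not follow the inverse-square law of a local Laplacian.

Second, the limit detects curvature. Rescale the diamond to $(-1,1)^2$ and take $\rho=1+\epsilon uv$. The function $f=u+\operatorname{sgn}(\epsilon)v$ has mean zero, $\mathcal E(f)=16/3+O(\epsilon^2)$, and $\int f^2d\nu=8/3+8|\epsilon|/9$. Hence
$$
\mu_2\le2-\tfrac23|\epsilon|+O(\epsilon^2),
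$$
whereas $\mu_2=2$ in the flat case. So $\lambda_2$ also distinguishes some geometries within the topologically trivial class, a possibility raised in [1].

## V. Conclusions and outlook

Although the graph Laplacian forgets the direction of links, its spectrum retains Lorentzian information. The upper edge records the causal type of the cuts. The lower edge is governed by the affine structure of null geodesics.

Several questions remain.

First, convergence is slow. A Hasse diagram has no triangles, so restricting (1) to one element and its neighbors gives $\lambda_{\max}\ge1+(\max d)^{-1/2}$. Without cuts, this exceeds the limit by at least $c/\sqrt{\ln n}$. Our limits should not be read as numerical predictions at 2048 elements.

Second, we have not treated the fixed-connectivity class of [1], intersecting cuts, or conformal factors with zeros. Theorem 1 also does not separate pants from purely timelike handles.

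Third, Theorem 4 is proved only for the diamond, and both theorems are two-dimensional. It would be useful to remove these restrictions and to learn how much of the metric the numbers $\mu_k$ determine.

## Appendix A: Links and degrees

Throughout the appendices,
$$
\ell=\ln n,\quad N=\lfloor\log_2n\rfloor,\quad r=\lceil10\log_2\ell\rceil,\quad K=4^r,\quad T=\sqrt{\ln\ln\ell},\quad J=\{2r,\dots,N-2r\}.
$$
Positive constants $c,C$ depend only on the geometry and may change between occurrences. "Whp" means with probability tending to one. Random $o(\cdot)$ terms are understood in probability and are uniform in test functions. Expected sums over elements are computed by inserting elements at fixed locations and integrating, which is the Mecke formula [7].

Write $y<x$ if both null coordinates increase from $y$ to $x$. The pair spans an open null rectangle $R(y,x)$ with sides $\Delta u,\Delta v$. A set is *void* if it contains no element.

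**Lemma A1.**

1. *If $y\prec x$ and the closure of $R(y,x)$ contains no tip, then the interval between them is a convex component of $R(y,x)\cap M$, and the segment $yx$ lies in $M$.*
2. *Take an open timelike segment in $M$ and either half of it. The rectangle spanned by that half contains a null rectangle in $M$, with sides $c\Delta u$ and $c\Delta v$, that lies chronologically between two points of the segment. We call it a witness.*
3. *If $y\prec x$ and the segment $yx$ meets a cut, there is a tip $p$ with $y<p<x$ such that the open segment $px$ lies in the interval between $y$ and $x$. The time-reversed statement also holds.*

*Proof.* (1) Every cut that meets the convex set $\overline{R(y,x)}\cap M_0$ crosses it completely. The components are therefore convex, and a timelike curve from $y$ to $x$ stays in one of them.

(2) Take a subsegment of small fixed relative length in the chosen half. Its rectangle meets at most one cut or timelike side, and no spacelike side. The removed part is convex and misses the diagonal. One of the two triangles is thus intact, and it contains the witness.

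(3) On a timelike curve from $y$ to $x$, let $z$ be the last point for which the segment $zx$ meets a cut. Let $p$ be the last point of that segment on a cut. A transversal crossing in the interior of a cut would persist for later $z'$, so $p$ is a tip. The segments $z'x$ with $z'$ later than $z$ lie in the interval and converge to $zx$. Since the chronological relation is open, each point of the open segment $px$ is in the interval. ∎

We call a link *plain* in case (1), *bent* in case (3), and *stray* otherwise. A stray link has a void witness and a tip in its rectangle. The expected number of stray links is therefore at most
$$
Cn^2\int_0^1\!\!\int_0^1ab\,e^{-cnab}\,da\,db=O(\ell). \tag{A1}
$$
A plain link has *scale* $j$ if $2^{-j-1}<\Delta u\le2^{-j}$. It is *regular* if $j\in J$ and $n\Delta u\Delta v\le T$.

**Lemma A2.** *Whp every element has at most $C\ell$ plain links, of which $o(\ell)$ are not regular, and has degree at least $c\ell$. The $k$th moment of the maximal plain degree is $O_k(\ell^k)$.*

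*Proof of the upper bounds.* Fix an element $y$. By Lemma A1(1), the upper ends of its future plain links form an antichain for $<$. Let $\Sigma_j(h)$ be the region
$$
2^{-j-2}<u-u(y)\le2^{-j},\qquad0<v-v(y)\le h2^j/n.
$$
With $c$ as in Lemma A1(2), let $h_j$ be the supremum of those $h$ for which $\Sigma_j(h)\cap M$ contains a void rectangle with sides $c2^{-j-1}$ and $ch2^j/n$. For $2^i\le h<2^{i+1}$, such a rectangle covers one of boundedly many fixed rectangles in $M$ whose area is of order $2^i/n$. Hence $\mathbb P(h_j\ge h)\le Ce^{-ch}$.

Every plain link of scale $j$ has a void witness, so it ends in $\Sigma_j(h_j)$. For $j\in J$, it can fail to be regular only if $h_j>T$.

Let $Y_j(h)$ be the largest size of an antichain in $\Sigma_j(h)$. The expected number of $k$-element antichains there is at most $(Ch)^k/(k!)^2$. The binomial theorem gives $\mathbb Ee^{2\theta Y_j(h)}\le e^{C_\theta\sqrt h}$ for every fixed $\theta>0$. Split according to the integer part of $h_j$ and apply Cauchy–Schwarz to obtain
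$$
\mathbb E\bigl[e^{\theta Y_j(h_j)};\,h_j\ge h\bigr]\le C_\theta e^{-ch}.
$$
For indices of equal parity, these variables depend on disjoint strips and are independent. The number of links of scale above $N$ is dominated by a Poisson variable of bounded mean. Past links are treated in the same way. Hölder's inequality now gives
$$
\mathbb Ee^{\theta\,\#\text{plain}}\le n^{C_\theta},\qquad
\mathbb Ee^{\theta\,\#\text{not regular}}\le C_\theta^{\,r}(1+C_\theta e^{-cT})^N=n^{o(1)}.
$$
Since $\theta$ is arbitrary, Markov's inequality and a sum over elements prove the upper bounds and the moment bound.

*Proof of the lower bound.* Extend the process outside $M_0$ by auxiliary points, with intensity between $cn$ and $Cn$. For a null rectangle of area $a/n$ we claim
$$
\mathbb P(\text{fewer than }k\text{ minimal points})\le C^ka^{-\beta},\qquad\beta=0.99. \tag{A2}
$$
Scan the rectangle in increasing $u$, continuing beyond its end. Let $m_0$ be its height, $m_1>m_2>\dots$ the successive record-low heights, and $g_1,g_2,\dots$ the horizontal gaps. Given the first $i$ records, $g_{i+1}$ is dominated by an exponential variable of mean $C/(nm_i)$, and $m_{i+1}/m_i$ has bounded density. Thus $\mathbb E(g_{i+1}/\text{width})^\beta\le C^{i+1}a^{-\beta}$. The event in (A2) forces $\sum_{i\le k}(g_i/\text{width})^\beta\ge1$, which proves the claim.

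At each location $x$ we choose one past and one future rectangle with corner $x$, whose extremal points will be linked to $x$. Let $a_1,a_2$ be $n$ times their areas. If $a_i<1$, omit that rectangle and put $a_i=1$. The two rectangles are independent. By (A2) with $k=\lfloor c\ell\rfloor$ and $c$ small, it suffices that $n\int(a_1a_2)^{-\beta}d\nu$ decays as a power of $n$.

In the diamond, take the entire past and future. The integral is $O(n^{1-2\beta})$.

In the box, let $\sigma$ be the distance from $x$ to the lines carrying spacelike sides or cuts. Let $\tau$ be the corresponding distance for timelike ones, increased to $n^{-3/4}$ if it is smaller. A neighborhood of $x$ of fixed size meets at most one side or cut of each type. One time direction leads away from the spacelike line. In either time direction, one null direction leads away from the timelike line. Placing the long sides along these null directions gives
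$$
a_1=cn\tau,\qquad a_2=\max\{1,cn\sigma\min(\sigma,\tau)\}.
$$
The rectangles can cross the timelike line only if $\tau$ was increased, and then only within $O(n^{-3/4})$ of $x$. The expected number of such elements with another point that close is $O(n^{-1/4})$. So whp all extremal points give links.

Each dyadic range of $(\sigma,\tau)$ has area $O(\sigma\tau)$. Its contribution to $n\int(a_1a_2)^{-1}d\nu$ is $O(\sigma/a_2)=O(\min(\sigma,n^{-1/4}))$. The sum is $O(\ell^2n^{-1/4})$, and changing the exponent to $\beta$ costs at most $Cn^{0.02}$. ∎

**Lemma A3.** *Fix $x\in M_0$. Let $\psi$ be bounded and supported on points $z>x$ or $z<x$ whose rectangle $R_z$ with $x$ lies in $M_0$. Let $X=\sum\psi(z)$, summed over elements with $R_z$ void. Put $\pi(z)=e^{-n\nu(R_z)}$ and $G(a)=(1+|\ln a|)e^{-ca}$. Then*
$$
\mathbb EX=n\int\psi\pi\,d\nu,\qquad\operatorname{Var}X\le Cn\int\psi^2\,G(n\Delta u\Delta v)\,d\nu.
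$$
*In particular, $\operatorname{Var}X=O(\ell)$ if $|\psi|\le1$.*

*Proof.* Past and future are independent, so consider the future. Let $\pi_2(z,z')$ be the probability that both $z$ and $z'$ are counted when inserted. It is zero if they are comparable, and $e^{-n\nu(R_z\cup R_{z'})}$ otherwise. The Mecke formula gives the mean, and
$$
\operatorname{Var}X\le n\int\psi(z)^2\Bigl[\pi(z)+n\int|\pi_2(z,z')-\pi(z)\pi(z')|\,d\nu(z')\Bigr]d\nu(z),
$$
with $z'$ in the support of $\psi$. Write $z-x=(a,b)$ and $z'-x=(a',b')$.

Points $z'<z$ contribute at most $Cnab\,\pi(z)$ to the bracket. Points $z'>z$ contribute at most $C(1+|\ln nab|)\pi(z)$. If $a'>a$ and $b'<b$, the rectangles overlap in area $ab'$, so the integrand is at most $Cnab'e^{-cnab-cna'b'}$. Its contribution is at most $Cnab\,e^{-cnab}$. The remaining case is symmetric. ∎

## Appendix B: Approximation of the link matrix

A *$j$-box*, for $j\in J$, is a dyadic rectangle with sides $2^{r-j}$ and $2^{r+j-N}$. Whp every such box holds at most $CK$ elements.

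Let $\kappa_j(x,y)$ indicate that inserting $y$ and $x$ produces a regular link $y\prec x$ of scale $j$. For a $j$-box $B$, define, using Lebesgue measure,
$$
c_B=\frac2{|B|^2}\,\mathbb E\iint_{B\times B}\kappa_j\le\frac{CT}K,\qquad
W=\sum_{j\in J}\ \sum_{j\text{-boxes }B}c_B\,\mathbf 1_B\mathbf 1_B^{\mathsf T}.
$$
The matrix $W$, indexed by $\mathcal C$, is positive semidefinite. Its entries are $O(T\ell/K)$. Let $A_{\rm bent}$ be the adjacency matrix of bent links.

**Proposition B1.** $\|A-W-A_{\rm bent}\|=o(\ell)$.

We first bound an integral operator and then sample its two arguments. The sampling uses the trace-exponential method for matrix martingales [8,9], in the following form.

**Lemma B2.** *Let $\xi(x)\in\mathbb R^m$ depend only on $x$ and on the elements with $u<u(x)$. Suppose $|\xi|^2\le b$. For each real $\theta$, with probability at least $1-1/n$,*
$$
\theta\sum_{x\in\mathcal C}\xi\xi^{\mathsf T}\preceq(e^\theta-1)\,n\int\xi\xi^{\mathsf T}d\nu+b\ln(nm),
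$$
*where $\preceq$ is the order on symmetric matrices.*

*Proof.* Put $X=\theta\xi\xi^{\mathsf T}/b$ and
$$
Y_t=\sum_{u(x)\le t}X(x)-n\int_{u\le t}(e^X-1)\,d\nu.
$$
By the Golden–Thompson inequality $\operatorname{tr}e^{Y+X}\le\operatorname{tr}(e^Ye^X)$, a jump increases $\operatorname{tr}e^{Y_t}$ by at most $\operatorname{tr}[e^{Y_{t-}}(e^X-1)]$. By the Mecke formula, the drift cancels these terms in expectation. They are integrable because $\|Y_t\|\le|\theta||\mathcal C|+C_\theta n$. Hence $\mathbb E\operatorname{tr}e^{Y_1}\le m$, and $Y_1\preceq\ln(nm)$ with the stated probability. Convexity gives $e^X-1\preceq(e^\theta-1)\xi\xi^{\mathsf T}/b$. ∎

*Proof of Proposition B1.* Stray links contribute $o(\ell)$ in Hilbert–Schmidt norm, by (A1). Plain links that are not regular contribute $o(\ell)$ in norm, by Lemma A2. Define
$$
Z_j(x,y)=\kappa_j(x,y)-\sum_{j\text{-boxes }B}c_B\,\mathbf 1\{x,y\in B,\ u(y)<u(x)\},\qquad Z=\sum_{j\in J}Z_j.
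$$
Up to the negligible diagonal of $W$, what remains of $A-W-A_{\rm bent}$ is $Z+Z^{\mathsf T}$ restricted to $\mathcal C\times\mathcal C$.

*Step 1: one scale.* Regard $Z_j$ as an operator on $L^2([0,1]^2,2^Ndu\,dv)$. Measure $u$ in units of $2^{-j}$ and $v$ in units of $2^{j-N}$. Then $j$-boxes are squares of side $2^r$, and $\kappa_j$ is supported on $\Delta u\le1$, $\Delta v\le2T$. Only equal or neighboring boxes interact. Bounding row and column integrals gives $\|Z_j\|\le CT$.

Let $\Theta_j$ average over $j$-boxes, and let $\Theta_j^+$ average over dyadic squares of side $2^{-6r}$ in these units. We claim that whp, for all $j$,
$$
\|\Theta_jZ_j\Theta_j\|\le C/\ell,\qquad\|Z_j-\Theta_j^+Z_j\Theta_j^+\|\le C/\ell. \tag{B1}
$$

In the basis of normalized box indicators, the first operator has off-diagonal entries $O(T^22^{-r})$. Its diagonal entries are $K^{-1}\iint_{B\times B}(\kappa_j-\mathbb E\kappa_j)$. Divide the $y$-integral into $K$ unit squares. Each term is $O(T)$, and the terms fall into $O(T)$ families, each consisting of independent variables. By Hoeffding's inequality, the entry exceeds $1/\ell$ in modulus with probability at most $CT\exp(-cK/(T^4\ell^2))$. The sum over all boxes tends to zero.

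For the second bound, fix a pair of equal or neighboring boxes. By Lemma A1(1), $Z_j$ is locally constant there, except when:

- $x$ or $y$ lies on a cut or on the boundary;
- $x$ or $y$ lies on a null line through a tip or through one of the $O(K)$ nearby elements;
- $x-y$ lies on a null axis or on a threshold defining the scale or regularity.

The products of small squares that meet these sets have total measure $O(K\cdot2^r2^{-6r}\cdot K)=O(2^{-r})$. The error on this pair of boxes thus has Hilbert–Schmidt norm $O(2^{-r/2})$. This proves (B1).

*Step 2: summing scales.* Let $U_a$ and $V_a$ average over dyadic intervals of length $2^{-a}$ in the original coordinates $u$ and $v$. The projection $P_j=\Theta_j^+-\Theta_j$ satisfies
$$
P_j\preceq(U_{j+6r}-U_{j-r})+(V_{N-j+6r}-V_{N-j-r}).
$$
Telescoping gives $\sum_jP_j\preceq14r$, and hence $\sum_j\|P_jf\|\le\sqrt{14rN}\,\|f\|$. Moreover,
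$$
\Theta_j^+Z_j\Theta_j^+-\Theta_jZ_j\Theta_j=P_jZ_j\Theta_j^++\Theta_jZ_jP_j.
$$
Together with (B1), this gives $\|Z\|\le CT\sqrt{rN}$. In particular, whp $Z$ has norm at most $\ell^{2/3}$ on $L^2(n\nu)$.

*Step 3: sampling.* The value $Z(x,y)$ depends only on elements with $u$-coordinate strictly between $u(y)$ and $u(x)$. It vanishes unless $u(y)<u(x)$. We can therefore apply Lemma B2 once in each direction.

First reverse $u$. Let $\xi(y)$ be the projection of $Z(\cdot,y)\in L^2(n\nu)$ onto step functions on a grid of mesh of order $n^{-4}$. Its squared norm is at most $CT\ell$. Whp each $Z(\cdot,y)$ is locally constant off $O(n)$ segments and monotone arcs, so the squared projection errors sum to $O(1/n)$ over $\mathcal C$. With $\theta=\frac12\ln\ell$, the lemma bounds the squared norm of
$$
\mathbb R^{\mathcal C}\to L^2(n\nu),\qquad f\mapsto\sum_yZ(\cdot,y)f(y)
$$
by $CT\ell^2/\ln\ell$.

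Next take $\xi(x)=(Z(x,y))_{y\in\mathcal C}$, with coordinates indexed by rank in $u$. Replace it by zero if $x$ has more than $n^2$ elements of smaller $u$, or if $|\xi(x)|^2>CT\ell$. By Lemma A2 and the box counts, whp this changes nothing at elements of $\mathcal C$. The norm of $n\int\xi\xi^{\mathsf T}d\nu$ is bounded by the preceding estimate. Taking $\theta=\frac12\ln\ln\ell$ yields
$$
\|Z|_{\mathcal C\times\mathcal C}\|^2\le\frac{CT\ell^2}{\sqrt{\ln\ell}}+\frac{CT\ell^2}{\ln\ln\ell}=o(\ell^2).\qquad∎
$$

## Appendix C: The largest eigenvalue

### 1. Locating the bent links

Put a tip $p$ at the origin. Describe points in its past and future quadrants by $|u|=n^{-s}$ and $a=n|uv|$. The intensity is $\ell\rho\,ds\,da$, with $a\le n^{1-s}$.

Set $\varepsilon=\ell^{-1/2}$, so that $n^\varepsilon$ exceeds every fixed power of $\ell$. Let $\Omega_p^\pm$ be the parts of the future and past quadrants where $1/\ell\le a\le\ell$, and where $s\in(0,1)$ is farther than $\varepsilon$ from $0,\frac12,1$. These sets shrink to $p$ and have expected population $O(\ell^2)$.

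Call an element *attached* to $p$ if the open segment joining them is timelike, lies in $M$, and has a void witness. This has probability at most $e^{-ca}$. In expectation there are $O(\ell)$ attached elements, of which $O(\varepsilon\ell)$ lie outside $\Omega_p^\pm$. There are $O(\varepsilon\ell^2)$ attached past–future pairs whose values of $s$ differ by at most $\varepsilon$.

By Lemma A1(3), both ends of a bent link are attached to tips. After discarding $o(\ell^2)$ bent links, we may assume $y\in\Omega_p^-$ and $x\in\Omega_{p'}^+$, with $|s(y)-s(x)|>\varepsilon$ if $p=p'$.

Whp no such link has $p\ne p'$. To see this, surround the tips by small squares of fixed radius $\eta$. A timelike curve from $y$ to $x$ contains an arc that joins two squares and stays outside all of them. Both of its coordinate increments are bounded below, because tips are not null separated. Slide a window with $\Delta u+\Delta v=\eta/2$ along this arc. Some window has $\Delta u\ge c$ and some has $\Delta v\ge c$, so by continuity some window has both. Its rectangle contains no tip. By Lemma A1, the interval between $y$ and $x$ then contains a square of fixed size. Whp no such square is void.

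### 2. The graph at one tip

By reflections, a spacelike cut may be taken to leave $p$ into the quadrant $v<0<u$, and a timelike cut into the future quadrant. Write $s=s(y)$ and $t=s(x)$.

The null lines through $p$ divide $R(y,x)$ into $R(y,p)$, $R(p,x)$ and two side rectangles. Up to powers of $\ell$, the side rectangle with $u<0<v$ has area $n^{-1+t-s}$, and the other has area $n^{-1+s-t}$. The segment $yx$ passes through the larger one. In the timelike case, $x$ lies between the cut and the $u$-axis exactly when $t<\frac12$. Consequently, the segment meets the cut exactly when
$$
t<s\quad\text{(spacelike)},\qquad\qquad s<t<\tfrac12\ \text{ or }\ \tfrac12<t<s\quad\text{(timelike)}. \tag{C1}
$$

In these cases, timelike curves from $y$ to $x$ exist and must pass on the other side of $p$. Up to null sets, the interval consists of $R(y,p)$, $R(p,x)$ and the smaller side rectangle. For a timelike cut, one also removes the sliver of $R(p,x)$ that the cut separates from $x$.

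The smaller side rectangle and the sliver have area at most $n^{-1-\varepsilon}\ell^{O(1)}$. A first-moment bound shows that whp they are void for all pairs under consideration. Let $S_p^\pm$ be the elements of $\Omega_p^\pm$ whose rectangle with $p$ is void. We conclude that, up to $o(\ell^2)$ pairs, the bent links are the pairs in $\bigcup_pS_p^-\times S_p^+$ satisfying (C1).

Since $\rho=\rho(p)+o(1)$ on these rectangles, Lemma A3 gives
$$
\frac1\ell\sum_{x\in S_p^\pm}\delta_{s(x)}\longrightarrow\text{Lebesgue measure on }(0,1) \tag{C2}
$$
weakly in probability.

### 3. Degrees at a tip

Insert an element of $\Omega_p^\pm$ with parameter $s$. Up to powers of $\ell$, its coordinates have moduli $(n^{-s},n^{s-1})$. Parametrize its plain links by $\Delta u=n^{-\sigma}$. Discard those with $n\Delta u\Delta v\notin[1/\ell,\ell]$, with $\sigma>1$, or with $\sigma$ within $\varepsilon$ of $0,1,s,1-s$. By Lemma A1(2), their expected number is $O(\varepsilon\ell)$.

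Every remaining displacement has size $(n^{-\sigma},n^{\sigma-1})$, up to powers of $\ell$. Comparing exponents shows that its segment crosses the cut in the ranges listed below. Outside these ranges, its rectangle avoids the cut.

| Cut | Element | Blocked range | Bent links$/\ell$ | Degree$/\ell$ |
|---|---|---|---|---|
| spacelike | past, $s$ | future: $\sigma<\min(s,1-s)$ | $s$ | $\max(2,1+2s)$ |
| timelike | past, $s<\frac12$ | none | $\frac12-s$ | $\frac52-s$ |
| timelike | future, $t<\frac12$ | past: $\sigma<t$; future: $\sigma>1-t$ | $t$ | $2-t$ |

In the first row, the segment must reach $u>0$, which needs $\sigma<s$. It must then reach $u\asymp n^{s-1}$, which needs $\sigma<1-s$. In the second row, it never enters the future quadrant. In the third row, it must either go back to $u<0$ or go forward to $v\asymp n^{-t}$. The remaining cases follow from $(u,v)\mapsto(-v,-u)$ for spacelike cuts and $u\leftrightarrow v$ for timelike cuts. Both send $s$ to $1-s+o(1)$.

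By Lemma A3, the plain degree divided by $\ell$ converges in probability, uniformly in the location, to 2 minus the blocked length. By Cauchy–Schwarz, the probability of both deviating and belonging to $S_p^\pm$ is at most $o(1)e^{-ca}$. Hence only $o(\ell)$ elements of $S_p^\pm$ deviate. The bent degrees follow from (C1) and (C2), and stray links are negligible by (A1). The last column therefore holds up to $o(1)$ for all but $o(\ell)$ of these elements.

### 4. Proof of Theorem 1

All degrees are at least $c\ell$. So $D^{-1/2}A_{\rm bent}D^{-1/2}$ is within $o(1)$, in Hilbert–Schmidt norm, of a matrix $F$ with one bipartite block per tip. For a spacelike cut, the entries of the block are $\ell^{-1}\Gamma_{\rm space}(s,1-t)$. For a timelike cut, the block consists of two reflected copies of $\ell^{-1}\Gamma_{\rm time}(s,t)$.

The kernels are bounded and continuous off a line. Approximating them by step functions and using (C2), we find that the norm of each block tends to $\alpha_{\rm space}$ or $\alpha_{\rm time}$, respectively. Without cuts, $F=0$.

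Proposition B1 gives, in operator norm,
$$
D^{-1/2}AD^{-1/2}=D^{-1/2}WD^{-1/2}+F+o(1).
$$
Since $W\succeq0$, we have $\lambda_{\max}\le1+\|F\|+o(1)$.

Conversely, $F$ is bipartite, so it has the eigenvalue $-\|F\|$, with an eigenvector supported on $O(\ell)$ elements. The restriction of $W$ to these elements has norm $O(T\ell^2/K)=o(1)$. Hence $\lambda_{\max}\ge1+\|F\|-o(1)$. Finally, $\alpha_{\rm time}<\alpha_{\rm space}$ by (3). ∎

## Appendix D: The low-lying eigenvalues

Here $M$ is the diamond. Norms without a subscript refer to counting measure on $\mathcal C$. Put $m=\lfloor N/100\rfloor$ and $h=2^{-m}$. Let $\mathcal V$ be the space of functions constant on dyadic $h\times h$ *cells*.

### 1. The continuum spectrum

On $(0,1)$, the symmetric operator $f\mapsto\int(f(u)-f(u'))\,du'/|u-u'|$ maps $u^i$ to $2H_iu^i$ plus lower powers. Its eigenfunctions are therefore the shifted Legendre polynomials, with eigenvalues $2H_i$. This is Tuck's identity [10]. For constant $\rho$, products of these polynomials form a complete eigenbasis of (5), with eigenvalues $2(H_i+H_j)$.

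For general $\rho$, the form and the norm are comparable to the flat ones. The spectrum is thus discrete, and polynomials are dense in the form domain. Dyadic step functions are also dense, because averaging a polynomial over cells produces an error of energy $O(h^2\ln(1/h))$.

### 2. Functions of low energy are nearly constant on cells

**Lemma D1.** *For every fixed $C_0$, all $f$ with $E(f)\le C_0\|f\|^2$ lie within $o(1)\|f\|$ of $\mathcal V$.*

*Proof.* Let $\Pi_j$ average over the elements in each $j$-box. Whp each box has $(1+o(1))n\nu(B)$ elements. Its sides tend to zero, so $\rho$ is nearly constant on it. Since
$$
\int_{2^{-j-1}}^{2^{-j}}da\int_0^{T/(na)}n\rho\,e^{-n\rho ab}\,db=\ln2+o(1), \tag{D1}
$$
we have $c_B=(2\ln2+o(1))/(n\nu(B))$. Proposition B1 becomes $\|A-2\ln2\sum_j\Pi_j\|=o(\ell)$.

*Boundary boxes.* Let $\chi_j$ indicate the $j$-boxes touching the boundary. Consider those touching $u=0$, of width $w_j=2^{r-j}$. Whp only a fraction $O(1/\ell)$ of the elements in each has $u<w_j/\ell$. These boxes therefore contribute at most
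$$
\frac C\ell\|f\|^2+2\bigl\|f\,\mathbf 1\{w_j/\ell\le u\le w_j\}\bigr\|^2
$$
to $\|\Pi_jf\|^2$. Each point lies in $O(\ln\ell)$ of these strips. Summing over $j$ and the four sides gives $\|\sum_j\chi_j\Pi_j\|=O(\ln\ell)$. Hence
$$
\Bigl\|A-2\ln2\sum_j(1-\chi_j)\Pi_j\Bigr\|=o(\ell). \tag{D2}
$$

*Degrees.* If the $j$-box of $x$ touches no side, (D1) counts the expected regular links of scale $j$ in each of the two time directions. If it touches only one side, (D1) applies in at least one direction. Whp no element has $uv(1-u)(1-v)<1/(n\ell^2)$, so each element lies in a corner box for only $O(r)$ indices. At the location of any element, the expected regular degree is therefore at least
$$
\ln2\sum_j(2-\chi_j(x))-o(\ell). \tag{D3}
$$

Call an element *bad* if its regular degree differs from this expectation by more than $2\ell^{3/4}$. We claim that whp every box has a bad fraction $O(\ell^{-1/2})$.

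Fix a $j$-box and split the degree into scales at most $j$ and scales above $j$. By Lemma A3, each part deviates by $\ell^{3/4}$ with probability $O(\ell^{-1/2})$. In the units of App. B, divide the box into $2^r$ horizontal rows of height 1. The number of elements in a row whose first part deviates depends only on a horizontal band of height $O(T)$. These counts thus fall into $O(T)$ families of independent variables. Whp no row has more than $C2^r$ elements, so we may truncate the counts at that value. Hoeffding's inequality bounds their sum by $CK\ell^{-1/2}$, except with probability $CT\exp(-c2^r/(T^2\ell))$. Columns handle the second part. A union bound proves the claim.

Write $f=f_1+f_2$, where $f_2$ is the restriction to bad elements. Then $\|\Pi_jf_2\|=o(1)\|f\|$ uniformly in $j$. Use (D2), (D3), and the minimal degree on bad elements:
$$
E(f)+o(\ell)\|f\|^2\ge\ln2\sum_j\bigl\langle f_1,[2-\chi_j-2(1-\chi_j)\Pi_j]f_1\bigr\rangle+c\ell\|f_2\|^2.
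$$
The operator in brackets dominates $1-\Pi_j$. It follows that
$$
c\sum_j\|f-\Pi_jf\|^2\le E(f)+o(\ell)\|f\|^2. \tag{D4}
$$

*From boxes to cells.* Under the hypothesis of the lemma, (D4) provides indices $j\le m$ and $j'\ge N-m$ such that $F_j=\Pi_jf$ and $F_{j'}=\Pi_{j'}f$ are both within $o(1)\|f\|$ of $f$. Regard them as step functions on the square.

The projections $\Theta_j$ and $\Theta_{j'}$ commute, so the projection onto the sum of their ranges is $\Theta_j+\Theta_{j'}-\Theta_j\Theta_{j'}$. Its kernel is at most $Cn/K$ on the diagonal. Every $F$ in that sum thus satisfies $\|F\|_\infty^2\le(Cn/K)\|F\|_\nu^2$. Apply Lemma B2 with $\theta=-1$ to the vector of values of a $\nu$-orthonormal basis of this space, as in the sampling argument of [11]. Whp, for all pairs of indices and all such $F$, we obtain $\|F\|^2\ge\frac n2\|F\|_\nu^2$.

The function $\Theta_{j'}F_j$ belongs to $\mathcal V$ and is constant on $j$-boxes. The box counts now give
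$$
\|F_j-\Theta_{j'}F_j\|^2\le Cn\|F_j-\Theta_{j'}F_j\|_\nu^2\le Cn\|F_j-F_{j'}\|_\nu^2\le C\|F_j-F_{j'}\|^2=o(1)\|f\|^2.\qquad∎
$$

### 3. The Laplacian on step functions

For $\phi\in\mathcal V$, let $\Lambda\phi\in\mathcal V$ be the cellwise $\nu$-average of $\mathcal L\phi$. Let $\bar d(x)$ be the expected degree at $x$. Integration in Lemma A3 gives $\bar d\le(2+o(1))\ell$ uniformly, and $\bar d/\ell\to2$ at interior points.

**Lemma D2.** *Whp, uniformly over $\phi\in\mathcal V$ with $\|\phi\|_\nu=1$,*
$$
\|\phi\|^2=n+o(n),\qquad\sum_xd(x)\phi(x)^2=n\int\bar d\,\phi^2d\nu+o(n),
$$
$$
E(\phi)=n\mathcal E(\phi)+o(n),\qquad\|(D-A)\phi-\Lambda\phi\|^2\le Cn(\mathcal E(\phi)+1).
$$

*Proof.* We first replace the four quadratic forms by their expectations. In the basis of cell indicators, each entry is a sum over elements of terms bounded by $C(d(x)+\ell)^2$. Inserting an element changes only its own links and those of its new neighbors. It therefore changes an entry by at most $C(\max d+\ell)^3$, with the maximum taken before and after insertion.

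The Poisson Poincaré inequality [7] states that
$$
\operatorname{Var}X\le n\int\mathbb E\bigl(X(\mathcal C\cup\{z\})-X(\mathcal C)\bigr)^2d\nu(z).
$$
With the moment bounds from Lemma A2 and its proof, each entry has variance $O(n\ell^6)$. There are $h^{-4}$ entries, and the squared coefficients of $\phi$ sum to $O(h^{-2})$. The uniform error is thus of order $h^{-4}\sqrt n\,\ell^3=o(n)$.

The first two expectations are immediate. For the others, the mean of $(D-A)\phi$ at a fixed location is
$$
\bar L\phi(x)=n\int_{z>x\text{ or }z<x}(\phi(x)-\phi(z))\,\pi(z)\,d\nu(z).
$$
Suppose $x$ is at least $n^{-1/4}$ from all grid lines, including the boundary. Only $z=(u',v')$ with $\Delta u\ge n^{-1/4}$ or $\Delta v\ge n^{-1/4}$ contribute. In the first case, the range $\Delta v>n^{-1/2}$ has $\pi\le\exp(-cn^{1/4})$. On the remaining range,
$$
\nu(R_z)=\Delta v\,\Bigl|\int_u^{u'}\rho(w,v)\,dw\Bigr|\,\bigl(1+O(n^{-1/2})\bigr).
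$$
Integrating over $v'$ gives the kernel $\rho(u',v)/|\int_u^{u'}\rho\,dw|$ of (4), with relative error $O(n^{-1/2})$. The second case is symmetric.

The excluded locations have area $O(n^{-1/4}/h)$. There $|\bar L\phi|\le C\ell\|\phi\|_\infty$, while $\mathcal L\phi$ has at most logarithmic singularities at grid lines. Since $\|\phi\|_\infty\le C/h$,
$$
\|\bar L\phi-\mathcal L\phi\|_\nu\le C\ell n^{-1/8}h^{-3/2}=o(1).
$$
This proves the third estimate.

The expectation of the fourth form is
$$
n\int\Bigl[\operatorname{Var}\bigl((D-A)\phi(x)\bigr)+(\bar L\phi-\Lambda\phi)^2\Bigr]d\nu.
$$
Apply Lemma A3 with $\psi(z)=\phi(x)-\phi(z)$, and split this difference at the corner $(u',v)$. Since $G$ is integrable, $n\int G(n\Delta u\Delta v)\,dv'\le C/\Delta u$, and likewise with the coordinates exchanged. The integral of the variance is therefore at most $C\mathcal E(\phi)$.

It remains to bound $\|\mathcal L\phi-\Lambda\phi\|_\nu^2$. On a cell $I$,
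$$
\mathcal L\phi(x)=\sum_{I'}a_{I'}(x)(\phi_I-\phi_{I'}),
$$
where $I'$ runs over the other cells in the same row or column. The coefficient $a_{I'}$ is the logarithm of the ratio of the affine distances from $x$ to the far and near edges of $I'$. For neighboring cells, it has bounded mean square on $I$. For cells at distance $i\ge2$, it oscillates over $I$ by $O(i^{-2}+h/i)=O(i^{-2})$. Cauchy–Schwarz and (5) give
$$
\|\mathcal L\phi-\Lambda\phi\|_\nu^2\le Ch^2\sum_{I,I'}\frac{(\phi_I-\phi_{I'})^2}{i^2}\le C\mathcal E(\phi).\qquad∎
$$

### 4. Proof of Theorem 4

For any $\eta>0$, choose a fixed $k$-dimensional space of dyadic step functions on which $\mathcal E(\phi)\le(\mu_k+\eta)\|\phi\|_\nu^2$. It lies in $\mathcal V$ for large $n$. Lemma D2 and the min–max principle give $2\ell\lambda_k\le\mu_k+\eta+o(1)$.

For the converse, take the span of the first $k$ eigenfunctions of (1), and let $f$ in this span have $\|f\|^2=n$. The upper bound and Lemma A2 give $E(f)\le Cn$. Write $f=\phi+g$, with $\phi\in\mathcal V$ and $g\perp\mathcal V$ in counting measure. Lemma D1 gives $\|g\|=o(\sqrt n)$. By Lemmas D2 and A2,
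$$
\|\phi\|_\nu=1+o(1),\qquad\sum_xd(x)f(x)^2\le(2+o(1))\ell n.
$$
Since $g\perp\Lambda\phi$ and $E(g)\ge0$, Lemma D2 also gives
$$
E(f)\ge E(\phi)+2\bigl\langle(D-A)\phi-\Lambda\phi,\,g\bigr\rangle\ge n\bigl[(1-o(1))\mathcal E(\phi)-o(1)\bigr].
$$
On the other hand, $E(f)\le\lambda_k\sum d f^2$. Thus $\mathcal E(\phi)\le2\ell\lambda_k+o(1)$, uniformly in $f$. The map $f\mapsto\phi$ is injective, so its image has dimension $k$. The min–max principle yields $\mu_k\le2\ell\lambda_k+o(1)$. The flat values were computed in part 1. ∎

## References

[1] A. Eichhorn, H. Mack, K. T. Le and F. Wagner, *Charting causal set configuration space with graph observables*, arXiv:2605.27514.

[2] S. Mygdalas, *Spacetime quasicrystals and computational complexity theory in the road towards quantum gravity*, arXiv:2610.09855.

[3] A. Eichhorn and S. Mizera, *Spectral dimension in causal set quantum gravity*, arXiv:1311.2530.

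[4] H. Hinrichsen and A. Kastrati, *Link-based causal set propagators in 1+1 dimensions*, arXiv:2604.24812.

[5] D. M. T. Benincasa, F. Dowker and B. Schmitzer, *The random discrete action for 2-dimensional spacetime*, arXiv:1011.5191.

[6] A. J. Hoffman, *On eigenvalues and colorings of graphs*, in Graph Theory and its Applications (Academic Press, 1970).

[7] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017), Chs. 4 and 18.

[8] J. A. Tropp, *Freedman's inequality for matrix martingales*, Electron. Commun. Probab. **16** (2011) 262.

[9] E. Bacry, S. Gaïffas and J.-F. Muzy, *Concentration for matrix martingales in continuous time and microscopic activity of social networks*, arXiv:1412.7705.

[10] E. O. Tuck, *Some methods for flows past blunt slender bodies*, J. Fluid Mech. **18** (1964) 619. The proof used here is from V. A. Fateev, R. De Pietri and E. Onofri, arXiv:math-ph/0407021, App. B.

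[11] A. Cohen, M. A. Davenport and D. Leviatan, *On the stability and accuracy of least squares approximations*, Found. Comput. Math. **13** (2013) 819.
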